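\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{corol}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{Notation}{Notation}

\def\Rr{\mathbf{R}}
\def\Zz{\mathbf{Z}}
\def\Qq{\mathbf{Q}}
\def\vol{\mathrm{vol}}
\def\Int{\operatorname{Int}}
\def\dist{\operatorname{dist}}
\def\bord{\partial}

\title{Elliptic manifolds which are not BLD-elliptic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}
Let $M$ be a closed, connected, oriented Riemannian $n$-manifold. A
Lipschitz map from $\Rr^n$ may cover $M$ efficiently on average and
still waste arbitrarily large parts of its domain. To see an example,
collapse each interval $[2^j,2^j+j]$ of the first coordinate axis to a
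point, and then project $\Rr^n$ to the torus $T^n$. The mean of the
Jacobian over $B(0,R)$ tends to $1$, although the Jacobian vanishes on
balls of every radius. Here the waste is of our own making, since we
could have used the projection alone. This paper shows that the
topology of $M$ can make it unavoidable.

We need some terminology. Following Gromov~\cite[2.41]{gromov}, $M$ is
\emph{elliptic} if there is a Lipschitz map $f:\Rr^n\to M$ with
$$\limsup_{R\to\infty}\ R^{-n}\int_{B(0,R)} f^*\vol>0 .$$
It is \emph{quasiregularly elliptic}~\cite{bh} if there is a
nonconstant continuous map $f\in W^{1,n}_{\mathrm{loc}}(\Rr^n,M)$
whose Jacobian $J_f$ satisfies $\|Df\|^n\le KJ_f$ almost everywhere,
for some $K$. Finally, $M$ is \emph{BLD-elliptic}~\cite{ldp} if it
receives from $\Rr^n$ a map of \emph{bounded length distortion}, that
is, a Lipschitz map whose Jacobian is bounded below almost everywhere
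by a positive constant. These are the open, discrete,
sense-preserving maps which change the length of every path by a
bounded factor~\cite{mv}.

A BLD-elliptic manifold has both of the other properties. Gromov
proposed to pass from ellipticity to quasiregular ellipticity by
optimizing among Lipschitz maps~\cite[p.~67]{gromov}, and Pankka has
suggested that quasiregular ellipticity implies BLD-ellipticity; see
\cite[\S\S1.1, 1.5, 1.6]{mp}. The three classes of closed manifolds
would then coincide.

The known obstructions point the same way. Virtual commutativity of
$\pi_1M$ was proved for BLD-elliptic manifolds by Le~Donne and
Pankka~\cite{ldp}, then for the other two classes by Manin and
Prywes~\cite{mp}. The ring $H^*(M;\Rr)$ embeds in $\Lambda^*\Rr^n$ in
the elliptic case by Berdnikov, Guth and Manin~\cite{bgm}, and in the
quasiregular case by Heikkil\"a and Pankka~\cite{hp}, who refined a
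theorem of Prywes~\cite{prywes}. The examples of~\cite{mp} which
separate the notions are all open manifolds.

To separate them among closed manifolds, we retain only the following
feature of a map of bounded length distortion.

\begin{defi}
A Lipschitz map $f:\Rr^n\to M$ has \emph{uniformly positive degree} if
there is $R_0>0$ such that
$$\inf_{x\in\Rr^n}\ \int_{B(x,R_0)}f^*\vol>0 .$$
\end{defi}

\begin{theo}\label{main}
Let $n\ge6$ and $4\le d\le n-2$. There is a closed oriented smooth
$n$-manifold with fundamental group $\Zz^d$ which is elliptic, but
receives no Lipschitz map of uniformly positive degree from $\Rr^n$.
In particular, it is not BLD-elliptic.
\end{theo}

Thus on these manifolds no optimization can produce a Lipschitz map
which is efficient on all balls of a given radius. Moreover, the
suggestions of Gromov and Pankka are incompatible:

\begin{corol}\label{dichotomy}
In each dimension $n\ge6$, either some closed elliptic manifold is not
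quasiregularly elliptic, or some closed quasiregularly elliptic
manifold is not BLD-elliptic.
\end{corol}

(We do not determine which alternative holds; see
Section~\ref{sec final}.)

The negative half of Theorem~\ref{main} comes from a general
restriction on abelian coverings.

\begin{theo}\label{vanishing}
Suppose that $M$ receives a Lipschitz map of uniformly positive degree
from $\Rr^n$. Let $\hat M$ be a connected regular covering of $M$ with
group $\Zz^d$, where $1\le d\le n$. Then $H^j(\hat M;\Rr)=0$ for all
$j>n-d$.
\end{theo}

The closest earlier results concern the extreme case where $\pi_1M$ is
virtually $\Zz^n$. The universal cover is then contractible if $M$ is
elliptic~\cite[2.45]{gromov}, and rationally acyclic if $M$ is
quasiregularly elliptic (Luisto and Pankka~\cite{lp}; see the
correction in~\cite[\S1.2]{mp}). In that case uniformity plays no
role, whereas our examples show that it is needed in general.

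The plan of the proof of Theorem~\ref{vanishing} has a parallel in
Maillot's work on large-scale conformal
rigidity~\cite[Section~4]{maillot}. He first uses the isoperimetric
dimension of a group to bound the \emph{volume} of the preimages of
small balls under a conformal map. By cutting off thin parts, he then
turns this into a bound on their \emph{diameter}. Our preimages are
unbounded, so both steps are different here. In Section~\ref{sec volume} the
growth of the covering group bounds their volume growth by $R^{n-d}$.
In Section~\ref{sec width} we deduce that they can be pushed, by a
bounded amount, into a complex of dimension $n-d$. The examples are
built in Section~\ref{sec examples}, and Section~\ref{sec final}
discusses the limits of the method.

\begin{Notation}
We write $|A|$ for the Lebesgue measure of a set $A\subset\Rr^n$,
$I=[0,1]$ and $S^1=\Rr/\Zz$. The letter $C$ stands for positive
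constants which may change from line to line. A tilde denotes a
universal cover.
\end{Notation}

\section{Covering groups and uniform degree}\label{sec volume}
In this section and the next, $M$ and $\hat M$ are as in
Theorem~\ref{vanishing}, and $M$ is scaled to have volume $1$. We lift
the given map to $f:\Rr^n\to\hat M$.

\subsection{Weighted degrees}
Stokes' formula holds for pullbacks of smooth forms by Lipschitz
maps~\cite[\S4.1]{federer}. We shall use it with the weights
$$\psi(x)=e^{-|x-x_0|/R},\qquad x_0\in\Rr^n,\quad R\ge1,$$
which satisfy $|d\psi|\le\psi/R$ and $\int\psi=CR^n$. If $\tau$ is a
compactly supported smooth $(n-1)$-form on $\hat M$, it gives
\begin{equation}\label{stokes}
\Bigl|\int\psi\,f^*d\tau\Bigr|\le\frac CR\int\psi\,|f^*\tau| .
\end{equation}

Uniformity enters only through the next lemma.

\begin{lem}\label{weights}
There are $\epsilon,c>0$ such that $\int w\,f^*\vol\ge c\int w$ for
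every positive integrable function $w$ on $\Rr^n$ whose logarithm is
$\epsilon$-Lipschitz.
\end{lem}

\begin{proof}
Denote by a bar the operation of averaging over balls of radius $R_0$.
By hypothesis $\bar J_f\ge c_0>0$. We have
$\int w\bar J_f=\int\bar wJ_f$ and
$|\bar w-w|\le(e^{\epsilon R_0}-1)w$. Therefore
$$\int wJ_f\ge\bigl(c_0-(e^{\epsilon R_0}-1)\|J_f\|_\infty\bigr)\int w,$$
and it suffices to take $\epsilon$ small.
\end{proof}

\subsection{Growth and volume}
For a function or form $\alpha$ on $\hat M$ and $g\in\Zz^d$, let
$\alpha_g$ be its translate by $g$. Choose a compactly supported smooth
function $\chi\ge0$ with $\sum_g\chi_g=1$, and put
$\omega_g=\chi_g\vol$. Each $\omega_g$ has integral $1$. The map
$$u=\sum_g\chi_g\,g:\hat M\to\Rr^d$$
is equivariant, hence Lipschitz and proper. For $\rho>0$ set
$$Z(g,\rho)=\{x\in\Rr^n\mid |u(f(x))-g|\le\rho\}.$$

\begin{prop}\label{volume}
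For every $\rho>0$ there is a constant $A$ such that
$$|Z(g,\rho)\cap B(x_0,R)|\le AR^{n-d}$$
for all $g\in\Zz^d$, $x_0\in\Rr^n$ and $R\ge1$.
\end{prop}

We compare the degrees of $f$ over neighbouring parts of $\hat M$ by
Stokes' formula, as in value distribution theory (cf.~\cite{mr}). The
outcome is a Harnack inequality on the group.

\begin{proof}
For $0<a\le1$ consider the functions $b_g=\sum_he^{-a|h-g|}\chi_h$. On
the support of $\chi_h$ the quantity $|u-h|$ is bounded, so
$e^{-a|h-g|}=e^{-a|u-g|}e^{O(a)}$ there. As $\sum\chi_h=1$ and
$\sum d\chi_h=0$, it follows that $b_g$ is comparable to $e^{-a|u-g|}$
and that $|db_g|\le Ca\,b_g$, with constants independent of $a$ and
$g$.

Fix $a$ so that $\log b_g\circ f$ is $\epsilon/2$-Lipschitz. We may
assume $R\ge2/\epsilon$, the assertion being trivial for bounded $R$.
Define
$$m(g)=\int\psi\,f^*(b_g\vol),\qquad
\mu(g)=\int\psi\,e^{-a|u\circ f-g|}.$$
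Lemma~\ref{weights} and the boundedness of $J_f$ give
$C^{-1}\mu(g)\le m(g)\le C\mu(g)$. Here and below the constants do not
depend on $g$, $x_0$ or $R$.

Let $v$ be a standard generator of $\Zz^d$ or its opposite. Since
$\hat M$ is connected and oriented, $\omega_v-\omega_0=d\tau$ for a
compactly supported form $\tau$. Hence
$$m(g+v)-m(g)=\sum_he^{-a|h-g|}\int\psi\,f^*d\tau_h .$$
On the support of $\tau_h$ the quantity $|u-h|$ is bounded, so
\eqref{stokes} yields
$$|m(g+v)-m(g)|\le\frac CR\,\mu(g)\le\frac CR\,m(g).$$
Iterating, we find that $m(g)\le Cm(h)$ whenever $|g-h|\le R$. There
are at least $R^d/C$ such elements $h$, and therefore
$$R^d\mu(g)\le C\sum_{h\in\Zz^d}\mu(h)\le C\int\psi\le CR^n .$$
To finish, observe that the integrand defining $\mu(g)$ is at least
$e^{-1-a\rho}$ on $Z(g,\rho)\cap B(x_0,R)$.
\end{proof}

\section{The vanishing theorem}\label{sec width}
We now prove Theorem~\ref{vanishing}. The passage from volume to
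dimension is provided by the following statement.

\begin{prop}\label{width}
Let $0\le k<n$ be integers and $A>0$. There is $L=L(n,A)$ with this
property. Suppose that the $1$-neighbourhood of a set $Z\subset\Rr^n$
meets every ball of radius $R\ge1$ in measure at most $AR^k$. Then
there is an $L$-Lipschitz map $P:\Rr^n\to\Rr^n$ which moves points by
at most $L$ and sends $Z$ into the $k$-skeleton of a cubical grid.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{vanishing} from
Proposition~\ref{width}]
Let $j>k=n-d$, and suppose that $\alpha$ is a closed smooth $j$-form on
$\hat M$ which is not exact. Poincar\'e duality provides a closed
compactly supported form $\beta$ with $\int\alpha\wedge\beta=1$. Then
$\omega_0=\alpha\wedge\beta+d\tau$ with $\tau$ compactly supported.
Choose $\rho$ so that $|u|\le\rho$ on the supports of $\beta$ and
$\tau$, and write $Z_g=Z(g,\rho)$.

The $1$-neighbourhood of $Z_g$ lies in $Z(g,\rho+C)$. By
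Proposition~\ref{volume}, we can apply Proposition~\ref{width} to all
the sets $Z_g$ with the same $L$. Call the resulting maps $P_g$, and
put
$$H_g(x,t)=f\bigl((1-t)x+tP_g(x)\bigr),\qquad(x,t)\in\Rr^n\times I.$$
These maps are uniformly Lipschitz. The form
$\Theta_g=H_g^*\alpha_g\wedge f^*\beta_g$ on $\Rr^n\times I$ is the
pullback of a closed smooth form on $\hat M\times\hat M$ by a Lipschitz
map. It vanishes outside $Z_g\times I$. On this set $H_g$ takes values
in the translate by $g$ of a fixed compact set, so $\Theta_g$ is
bounded independently of $g$.

The set $P_g(Z_g)$ lies in countably many $k$-planes. Thus $DP_g$ has
rank at most $k$ almost everywhere on $Z_g$. The same holds for
$D(f\circ P_g)$, which kills the kernel of $DP_g$ because $f$ is
Lipschitz. Since $j>k$, the form $(f\circ P_g)^*\alpha_g\wedge
f^*\beta_g$ vanishes almost everywhere. Stokes' formula for
$\psi\Theta_g$ therefore reduces to
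$$\Bigl|\int_{\Rr^n}\psi\,f^*(\alpha_g\wedge\beta_g)\Bigr|
=\Bigl|\int_{\Rr^n\times I}d\psi\wedge\Theta_g\Bigr|
\le\frac CR\int_{Z_g}\psi .$$
By~\eqref{stokes}, the same bound holds for $\int\psi\,f^*d\tau_g$,
hence for $\int\psi\,f^*\omega_g$. The sets $Z_g$ have bounded overlap
and $\sum\omega_g=\vol$. Summing over $g$ we get
$$\int\psi\,f^*\vol\le\frac CR\int\psi .$$
For large $R$ this is incompatible with Lemma~\ref{weights}.
\end{proof}

Proposition~\ref{width} is a form of the Federer--Fleming deformation
for Hausdorff content (cf.~\cite{young}, and~\cite{guth} for the
relation between volume and width). We include a proof because we need
uniform Lipschitz bounds.

\begin{proof}[Proof of Proposition~\ref{width}]
Take the grid of side $R$, where $R$ will be large in terms of $n$ and
$A$. Put $s=k+\frac12$. For $m=n,n-1,\dots,k$ we construct a map $P_m$
sending each closed face into itself, with Lipschitz constant bounded
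in terms of $n$ and $R$, such that:
\begin{enumerate}
\item[(i)] $P_m(Z)$ lies in the $m$-skeleton;
\item[(ii)] for each closed $m$-face $\sigma$, the set
$P_m(Z)\cap\sigma$ is covered by finitely many balls $B(x_i,r_i)$
meeting $\sigma$, with $r_i\ge1$ and $\sum r_i^s\le CR^k$, where $C$
depends only on $n$ and $A$.
\end{enumerate}
For $m=n$ take the identity, and balls of radius $2$ centred on a
maximal $2$-separated subset of $Z\cap\sigma$.

Assume that $P_m$ is given and $m>k$, so that $m>s$. Let $\sigma$ be an
$m$-face and let $\sigma'$ be the concentric cube of half the size. The
balls $B(x_i,2r_i)$ cover a part of $\sigma'$ of $m$-volume at most
$$C\sum r_i^m\le C\Bigl(\sum r_i^s\Bigr)^{m/s}\le CR^{km/s}.$$
For large $R$ this is less than half the volume of $\sigma'$. Also, the
mean of $|z-x_i|^{-s}$ over $z\in\sigma'$ is at most $CR^{-s}$, since
$s<m$. So there is $z\in\sigma'$ satisfying
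$$|z-x_i|\ge2r_i\ \text{ for all }i,\qquad
\sum_i\Bigl(\frac{Rr_i}{|z-x_i|}\Bigr)^s\le CR^k .$$
Radial projection from $z$ to $\bord\sigma$ sends
$\sigma\cap B(x_i,r_i)$ into a ball of radius $CRr_i/|z-x_i|$. As
$|z-x_i|\le2\sqrt n\,R$, we can choose $C$ so that this radius is at
least $1$.

Define a self-map of $\sigma$ by dilating by the factor $nR$ about $z$
and then retracting radially onto $\sigma$. It is $CR$-Lipschitz and
fixes $\bord\sigma$. It agrees with the radial projection at distance
at least $1$ from $z$, in particular on $P_m(Z)\cap\sigma$. Do this in
every $m$-face, extend over the higher faces by coning, and compose
with $P_m$ to obtain $P_{m-1}$. Property~(ii) persists, because each
$(m-1)$-face meets a bounded number of $m$-faces. Finally set $P=P_k$.
\end{proof}

\section{The elliptic examples}\label{sec examples}
This section contains the proof of Theorem~\ref{main}. Fix $n\ge6$ and
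$4\le d\le n-2$, and put $k=n-d\ge2$.

Here is the idea. We replace a neighbourhood of a circle in
$T^d\times S^k$ by a manifold $E$ with large homology in its universal
cover. The obvious periodic map from $\Rr^n$ to $T^d\times S^k$ then
acquires one defect per period. We carry the defects to infinity along
a binary forest. This is cheap, because the monodromy of $E$ allows
$2^m$ defects to be represented with Lipschitz constant $O(m)$. The
remaining logarithmic loss is concentrated near sparse hyperplanes,
and a change of variables removes it.

\subsection{The manifolds}

\begin{lem}\label{exterior}
There is a compact oriented $n$-manifold $E$ with boundary
$S^1\times S^{n-2}$ such that:
\begin{enumerate}
\item[(i)] $\pi_1E$ is infinite cyclic, generated by the class $t$ of
the factor $S^1$;
\item[(ii)] some map $S^2\vee S^{n-3}\to\tilde E$ is a rational
homology equivalence;
\item[(iii)] $t$ acts by $2$ on $H_2(\tilde E;\Qq)$ and by $1/2$ on
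$H_{n-3}(\tilde E;\Qq)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V=S^2\times D^{n-2}$. By general position, twice the generator of
$\pi_2V$ is represented by a sphere embedded in $\Int V$. Its normal
bundle is stably trivial and has rank greater than $2$, so it is
trivial. We obtain an orientation-preserving embedding
$e:V\to\Int V$ which multiplies $H_2$ by $2$. The manifold
$U=V-\Int e(V)$ is simply-connected, again by general position.

By excision $H_*(U,e(\bord V);\Qq)=H_*(V,e(V);\Qq)=0$, and by duality
$H_*(U,\bord V;\Qq)=0$. Thus the inclusion $i:\bord V\to U$ and the map
$e:\bord V\to U$ are rational homology equivalences. The automorphism
$i_*^{-1}e_*$ of $H_*(S^2\times S^{n-3};\Qq)$ is multiplication by $2$
in degree $2$ and the identity in degree $n-1$. Its transpose preserves
cup products, so it is multiplication by $1/2$ in degree $n-3$.

Glue the boundary components of $U$ by $e$. The result is a closed
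oriented manifold $X$ with $\pi_1X=\Zz$. Its universal cover is a chain
of copies of $U$. Hence $\bord V\to\tilde X$ is a rational homology
equivalence, and one generator $t$ of the covering group acts as
$i_*^{-1}e_*$.

Represent $t$ by an embedded circle crossing $\bord V$ once,
transversely, and let $E$ be the complement of an open tubular
neighbourhood of this circle. Then (i) holds. The intersection
$\bord V\cap E$ is the complement of a disc in $\bord V$, so it is
homotopy equivalent to $S^2\vee S^{n-3}$. The pairs
$(\bord V,\bord V\cap E)$ and $(\tilde X,\tilde E)$ have homology only
in degree $n-1$, freely generated by that disc. The five lemma gives
(ii), and (iii) follows.
\end{proof}

Let $T=T^{d-1}$ and $W=T\times S^k$, a manifold of dimension $n-1$.
Choose points $0\in T$ and $\infty\in S^k$, and a smooth closed
$(n-1)$-disc $D\subset W$ disjoint from $T\times\{\infty\}$ and
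$\{0\}\times S^k$. From now on,
$$M=\bigl(S^1\times(W-\Int D)\bigr)\cup E,$$
where $S^1\times\bord D$ is identified with $\bord E$ by a product map.

\begin{lem}\label{homology}
We have $\pi_1M=\Zz^d$, and $H_{n-3}(\tilde M;\Rr)$ is
infinite-dimensional.
\end{lem}

\begin{proof}
The first assertion is van Kampen's theorem. The preimage of $E$ in
$\tilde M$ consists of infinitely many copies of $\tilde E$, each
attached along $\Rr\times S^{n-2}$. The latter has no homology in
degree $n-3$. By the Mayer--Vietoris sequence, the direct sum of the
groups $H_{n-3}(\tilde E;\Rr)$ injects into $H_{n-3}(\tilde M;\Rr)$.
\end{proof}

\subsection{Exponential distortion}
Given a space $Y$ and a loop $\ell:S^1\to Y$, let $\Gamma(Y,\ell)$ be
the group $\pi_{n-2}$ of the free loop space of $Y$, based at $\ell$.
It is abelian. Its elements are represented by maps
$\gamma:S^1\times I^{n-2}\to Y$ such that
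$\gamma(\theta,v)=\ell(\theta)$ for $v\in\bord I^{n-2}$. If $t$ is the
class of $\ell$, the evaluation fibration gives an exact
sequence~\cite{whitehead}
\begin{equation}\label{wang}
\pi_{n-1}Y\xrightarrow{t-1}\pi_{n-1}Y\longrightarrow\Gamma(Y,\ell)
\longrightarrow\pi_{n-2}Y\xrightarrow{t-1}\pi_{n-2}Y .
\end{equation}

Expanding monodromy is a known source of distortion in homotopy groups
(see \cite[Chapter~7]{gromov} and~\cite{manin}). We need a version for
$\Gamma$ in which the distortion is realized by a self-map, so that it
applies to homotopies as well.

\begin{prop}\label{distortion}
Let $\ell=S^1\times\{p\}\subset\bord E$ and $\delta\in\Gamma(E,\ell)$.
There exist a finite polyhedron $Y$ containing a polygonal circle
$\ell_Y$, a map $\varphi:Y\to E$ taking $\ell_Y$ to $\ell$, a map
$r:Y\to Y$ fixing $\ell_Y$ pointwise, a class
$\gamma\in\Gamma(Y,\ell_Y)$ and an integer $N\ge1$ such that
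$$\varphi_*\gamma=N\delta,\qquad r_*\gamma=2\gamma,$$
and $r^m$ is $C(1+m)$-Lipschitz for all $m\ge0$.
\end{prop}

\begin{proof}
We use two standard facts~\cite{fht}. A rational homology equivalence
of simply-connected spaces induces isomorphisms on rational homotopy
groups. The rational homotopy of a simply-connected wedge of spheres is
the free graded Lie algebra on the spheres, under the Whitehead
product.

By Lemma~\ref{exterior}(ii), the rational Hurewicz map of $\tilde E$ is
bijective in degree $2$ and onto in degree $n-3$. In the latter degree
its kernel is zero unless $n=6$, when it is spanned by a Whitehead
square on which $t$ acts by $4$. So the homology generators lift to
eigenvectors of $t$. After clearing denominators and torsion, we have
classes $a\in\pi_2E$ and $b\in\pi_{n-3}E$ with
\begin{equation}\label{eigen}
ta=2a,\qquad t^{-1}b=2b,
\end{equation}
which define a rational homology equivalence
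$S^2\vee S^{n-3}\to\tilde E$.

An iterated product of $i$ copies of $a$ and $j$ copies of $b$ has
degree $1+i+j(n-4)$, and rationally $t$ multiplies it by $2^{i-j}$. If
$i=j$, the degree is $n-2$ for $i=1$, and at least $2n-5>n-1$ for
$i\ge2$. Thus \eqref{wang} gives an isomorphism
\begin{equation}\label{rank one}
\Gamma(E,\ell)\otimes\Qq\cong\Qq\,[a,b].
\end{equation}

Let $Y_a$ and $Y_b$ be the mapping tori of based self-maps of degree
$2$ of $S^2$ and $S^{n-3}$. Each contains a circle swept out by the
base point, and we replace each by a finite polyhedron homotopy
equivalent to it relative to this circle. Orient the circles so that
the spheres satisfy the two relations~\eqref{eigen} respectively. Form
$Y$ by joining the oriented circles with an annulus $S^1\times I$, and
let $\ell_Y$ be the circle in $Y_b$. The relations~\eqref{eigen} in $E$
mean precisely that $a$ and $b$ extend to $Y_a$ and $Y_b$, with the
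circles going to $\ell$. Projecting the annulus to $\ell$, we get
$\varphi$.

The space $\tilde Y$ consists of two mapping telescopes joined by a
strip, so it too is rationally $S^2\vee S^{n-3}$. Keep the names $a,b$
for the classes of the two spheres in $Y$. The computation leading
to~\eqref{rank one} applies to $Y$, and shows that
$\varphi_*:\Gamma(Y,\ell_Y)\to\Gamma(E,\ell)$ is rationally an
isomorphism.

Let $r$ be the identity on $Y_a\cup Y_b$ and the Dehn twist
$(\theta,s)\mapsto(\theta\pm s,s)$ on the annulus. Its iterates satisfy
the required Lipschitz bound. It fixes $b$, and changes the path from
the base point to $Y_a$ by one turn. For the right sign we have
$r_*a=ta=2a$, so $r_*$ acts by $2$ on $\Gamma(Y,\ell_Y)\otimes\Qq$.

Choose $\gamma_0$ and $N_0\ge1$ such that $\varphi_*\gamma_0-N_0\delta$
is torsion. The element $r_*\gamma_0-2\gamma_0$ is torsion too.
Multiplying $\gamma_0$ and $N_0$ by the product of the two orders gives
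$\gamma$ and $N$.
\end{proof}

\subsection{Carrying the defects to infinity}
Write points of $\Rr^n$ as $(y,x)\in\Rr^d\times\Rr^k$. For $z\in\Zz$,
let $v(z)$ be the $2$-adic valuation of $3z+1$. The sets
$H_s=\{z\mid v(z)\ge s\}$ are nested arithmetic progressions of
difference $2^s$, and
\begin{equation}\label{far}
\dist(0,H_s)\ge(2^s-1)/3 .
\end{equation}
Let $\Sigma_s\subset\Rr^n$ be the union of the hyperplanes
$\{x_1=z\}$ and $\{x_2=z\}$ for $z\in H_s$.

\begin{prop}\label{log map}
For a suitable orientation of $M$, there are a smooth $n$-form $\omega$
on $M$ of integral $1$ and a locally Lipschitz map $F:\Rr^n\to M$ such
that:
\begin{enumerate}
\item[(i)] $F^*\omega$ is bounded, periodic under a lattice, and has
positive mean;
\item[(ii)] for each $s\ge1$, $F$ is $Cs$-Lipschitz near every point at
distance more than $1/2$ from $\Sigma_s$.
\end{enumerate}
\end{prop}

Branched transport of topological defects also underlies Bethuel's
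construction in~\cite{bethuel}. Our transport network is the H-tree of
circuit layout, which we now describe.

Write $m\ge0$ as $m=sk+i$ with $0\le i<k$. A \emph{node of level $m$}
is a point $z\in\Zz^k$ such that
$$(v(z_1),\dots,v(z_k))=(\underbrace{s+1,\dots,s+1}_{i},s,\dots,s).$$
Exactly one of the two points $z\pm2^se_{i+1}$ is a node of level
$m+1$. The directed segment from $z$ to that point is a \emph{branch of
level $m$}. Each node of level $m+1$ is the end of exactly two such
branches. The nodes of level $0$, called \emph{leaves}, form the
lattice $2\Zz^k$. The branch issuing from a leaf is a unit segment in
the direction $\pm e_1$, the sign depending on $z_1$ modulo $4$.

\begin{lem}\label{forest}
A lattice point interior to a branch is not a node and lies on no other
branch. If $z$ lies on a branch of level at least $sk$, then
$\Rr^d\times\{z\}\subset\Sigma_s$.
\end{lem}

\begin{proof}
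At a lattice point interior to a branch of level $sk+i$, the valuations
are as displayed above, except that entry $i+1$ is smaller than $s$.
This is not the pattern of a node. The position of the smallest entry
determines $i$, and since $k\ge2$ the other entries determine $s$. The
branch is then determined, for its projection to the coordinate $i+1$
joins consecutive points of $H_s$. For the second assertion, note that
one of the first two coordinates is constant along the branch.
\end{proof}

We construct $F$ on the quotient $S^1\times T\times\Rr^k$, block by
block. Let $Q=[-\frac12,\frac12]^k$ and $Q_z=z+Q$. Choose a small cube
$B\subset T$ and a Lipschitz map $c:T\to T$ which sends $B$ to $0$ and
$T-B$ diffeomorphically onto $T-\{0\}$. The \emph{background map} is
$$S^1\times T\times\Rr^k\to M,\qquad
(\theta,y',x)\mapsto(\theta,c(y'),\infty).$$
For $y'\in B$ it reduces to the loop
$\ell_0(\theta)=(\theta,0,\infty)$. A \emph{door} of $Q_z$ is the
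product of $B$ with a facet of $Q_z$. It is a box of dimension $n-2$,
which we orient as part of $\bord(B\times Q_z)$.

\begin{lem}\label{leaf}
There are a closed ball $\Omega\subset M$, disjoint from the image of
the background map, and data $Y,\ell_Y,r,\gamma,N$ as in
Proposition~\ref{distortion}, together with a map
$\varphi:Y\to O=M-\Omega$ taking $\ell_Y$ to $\ell_0$, with the
following property. For each door $A$ of $Q$ there is a map
$S^1\times T\times Q\to M$ which
\begin{enumerate}
\item[(i)] equals the background map on the boundary, outside
$S^1\times A$;
\item[(ii)] sends $S^1\times A$ to $O$, representing
$\varphi_*\gamma\in\Gamma(O,\ell_0)$;
\item[(iii)] has degree $N$ over $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Rotations of $Q$ act transitively on the facets, so one door suffices.
Let $\sigma:Q\to S^k$ send $\bord Q$ to $\infty$ and $\Int Q$
diffeomorphically onto $S^k-\{\infty\}$. Put
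$h=c\times\sigma:T\times Q\to W$. Then $\Delta=h^{-1}(D)$ is a disc in
the interior of $T\times Q$, and $h(A)=\{(0,\infty)\}$. Join
$\bord\Delta$ to an interior point of $A$ by a smooth arc $\alpha$,
properly embedded in $T\times Q-\Int\Delta$. The path $h\circ\alpha$
goes from a point $p\in\bord D$ to $(0,\infty)$. Choose
$\Omega\subset S^1\times(W-D)$ disjoint from $S^1\times h(\alpha)$, in
the open set over which $\mathrm{id}\times h$ is a diffeomorphism.
Orient $M$ so that this diffeomorphism preserves orientation.

Push a small disc of $A$ inwards along $\alpha$ and then across
$\Delta$. This gives a map $j:T\times Q\to T\times Q-\Int\Delta$, equal
to the identity outside a small neighbourhood of $\alpha\cup\Delta$,
whose restriction to $A$ is the inclusion with the sphere
$\bord\Delta$ added along $\alpha$. The map
$\mathrm{id}\times(h\circ j)$ takes values in $M$, satisfies~(i), and
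has degree $1$ over $\Omega$. On $S^1\times A$ it represents a class
$\delta'\in\Gamma(O,\ell_0)$. This class is obtained from the class
$\delta\in\Gamma(E,S^1\times\{p\})$ of $S^1\times\bord D$, suitably
oriented, by moving the base loop along $S^1\times(h\circ\alpha)$.

Apply Proposition~\ref{distortion} to $\delta$. By homotopy extension,
deform $\varphi$ within $O$ so that the image of $\ell_Y$ follows the
same path of loops. Afterwards $\varphi_*\gamma=N\delta'$.

Identify $Q$ with $I^{k-1}\times I$ so that
$A=B\times I^{k-1}\times\{1\}$. Our map does not depend on $x$ when
$x\in\bord I^{k-1}\times I$. It therefore factors through
$S^1\times T\times(I^{k-1}/\bord I^{k-1})\times I$. Precompose with a
based self-map of degree $N$ of the sphere $I^{k-1}/\bord I^{k-1}$,
which has positive dimension. This preserves~(i), and multiplies by $N$
both the class on the door and the degree over $\Omega$.
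\end{proof}

\begin{proof}[Proof of Proposition~\ref{log map}]
A continuous map from a compact polyhedron to a manifold or a finite
polyhedron, if Lipschitz on a subpolyhedron, is homotopic relative to
it to a Lipschitz map. We may thus assume that $\varphi$ is Lipschitz,
and represent $\gamma$ by a Lipschitz map
$\gamma:S^1\times I^{n-2}\to Y$.

Cut the branches into directed unit edges. An edge from $z$ to $z'$
determines a door $B\times(Q_z\cap Q_{z'})$ of $Q_z$. Identify it with
$I^{n-2}$ by an orientation-preserving affine map which, up to
translation, depends only on $z'-z$. If the edge has level $m$, set
$$F=\varphi\circ r^m\circ\gamma\qquad\text{on }
S^1\times B\times(Q_z\cap Q_{z'}).$$
On the rest of the boundaries of the blocks $S^1\times T\times Q_z$,
let $F$ be the background map. We fill the blocks as follows.

If $z$ lies on no branch, use the background map.

If $z$ is a leaf, use Lemma~\ref{leaf}. After a homotopy in $O$ on the
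door, the boundary values are the prescribed ones. We make the filling
Lipschitz, and use only two fillings up to translation, one for each
direction $\pm e_1$.

For any other $z$, use the background map outside
$S^1\times B\times Q_z$. By Lemma~\ref{forest} there are two
possibilities. Either one edge enters $z$ and one leaves, both of some
level $m$; or two edges of level $m$ enter and one of level $m+1$
leaves. On $S^1\times\bord(B\times Q_z)$ we can therefore write
$F=\varphi\circ r^m\circ\beta_z$. Here $\beta_z$ takes values in $Y$;
it equals $\gamma$ on the entrance doors, $\gamma$ or $r\circ\gamma$ on
the exit door, and $\ell_Y(\theta)$ elsewhere. Regard $\beta_z$ as a
map from the sphere $\bord(B\times Q_z)$ to the free loop space of $Y$.
By the homotopy addition theorem its class is $\gamma-\gamma$ or
$r_*\gamma-2\gamma$, which is zero. So $\beta_z$ extends over
$S^1\times B\times Q_z$. Up to translation there are finitely many maps
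$\beta_z$, so the extensions can be chosen uniformly Lipschitz. Define
$F=\varphi\circ r^m\circ\beta_z$ there. Its Lipschitz constant on the
block is at most $C(1+m)$.

Assertion~(ii) now follows from the second part of Lemma~\ref{forest}.
Let $\omega$ be supported in $\Omega$ and of integral $1$. The blocks
other than those of leaves are mapped into $O$, so $F^*\omega$ vanishes
on them. Its integral on the block of a leaf is $N$. Hence $F^*\omega$
is bounded, periodic under $\Zz^d\times4\Zz^k$, and has mean $N/2^k$.
\end{proof}

\subsection{Contracting near hyperplanes}

\begin{prop}\label{contraction}
There is a smooth Lipschitz map $\Phi:\Rr^n\to\Rr^n$ such that
$|\Phi(p)-p|=o(|p|)$ as $p\to\infty$, and such that for all $s\ge0$
$$\|D\Phi(p)\|\le C\,(4/5)^s\qquad\text{whenever }
\dist(\Phi(p),\Sigma_{s^2})\le1 .$$
\end{prop}

The derivative must be small in all directions, including those which
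map along the hyperplanes. Their preimages are therefore corrugated,
as in the Nash--Kuiper construction or the snowflake embeddings
of~\cite{dt}. We begin in the plane, with coordinates $(x,y)$.

\begin{lem}\label{planar}
Let $0<\eta\le1/100$ and $\tau>0$. There is a smooth map
$\Psi:\Rr^2\to\Rr^2$ such that:
\begin{enumerate}
\item[(i)] $\|D\Psi\|\le1+10\eta$ everywhere;
\item[(ii)] $\Psi$ moves points by at most $12\tau/\eta^2$, and is the
identity where $|y|\ge20\tau/\eta^3$;
\item[(iii)] $\|D\Psi\|\le4/5$ at each point whose image is within
$\tau$ of the line $\{y=0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Conjugating by a dilation, we may assume $\tau=\eta^2/2$. Choose smooth
functions of one variable as follows:
\begin{itemize}
\item $\kappa$, with $0\le\kappa'\le1+4\eta$ and
$|\kappa(w)-w|\le4\eta$, and with $\kappa'(w)=0$ when
$\dist(w,\Zz)\le\eta$;
\item $\zeta$, which is $1$-Lipschitz, has values in $[0,\frac12]$, and
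is within $\eta/2$ of $\dist(\cdot,\Zz)$;
\item $\xi$, which is $1$-Lipschitz, has values in $[0,1]$, equals $1$
on $[-1,1]$ and vanishes outside $[-3,3]$;
\item $\lambda$, with $0<\lambda'\le1+\eta$ and $|\lambda(w)-w|\le5$,
equal to $\eta w$ for $|w|\le4$ and to $w$ for $|w|\ge10/\eta$.
\end{itemize}
Put $G(x,y)=\frac12(\kappa(x+y)+\kappa(x-y))$, and define
$\Psi=(\Psi_1,\Psi_2)$ by
$$\Psi_1=x+\xi(y)\,(G-x),\qquad
\Psi_2=\lambda\bigl(y-\xi(y)\zeta(x)\bigr).$$
This map moves points by at most $6$ and is the identity for
$|y|\ge10/\eta$, which is~(ii).

We have $|G-x|\le4\eta$ and
$$|\nabla G|^2=\tfrac12\bigl(\kappa'(x+y)^2+\kappa'(x-y)^2\bigr).$$
Hence $|\nabla\Psi_1|\le1+8\eta$. For $|y|\le3$ we have
$|\nabla\Psi_2|\le2\eta$, while for $|y|\ge3$ we have
$\Psi=(x,\lambda(y))$. This gives~(i).

Suppose that $|\Psi_2|\le\eta^2/2$ at $(x,y)$. Then
$|y-\xi(y)\zeta(x)|\le\eta/2$. It follows that $|y|<1$, so that
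$\Psi_1=G$ nearby, and that $|y-\dist(x,\Zz)|\le\eta$. One of the
numbers $x\pm y$ is thus within $\eta$ of an integer, and
$\|D\Psi\|\le(1+4\eta)/\sqrt2+2\eta\le4/5$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{contraction}]
We define a sequence of maps $\phi_1,\phi_2,\dots$ of $\Rr^n$, arranged
in consecutive \emph{stages} $s=s_0,s_0+1,\dots$, where $s_0\ge10$ will
be fixed below. Each stage consists of two \emph{runs} of $n-1$ maps,
one run for $x_1$ and one for $x_2$. The run for $x_i$ has one map for
each of the other $n-1$ coordinates of $\Rr^n$.

Let $\phi_l$ be the map of stage $s$ associated with $x_i$ and another
coordinate $w$. Near each hyperplane $\{x_i=z\}$ with $z\in H_{s^2}$,
it acts on $(w,x_i-z)$ by Lemma~\ref{planar}, with $\eta=s^{-2}$ and
$\tau=\tau_l$, and leaves the remaining coordinates alone. Outside the
slabs of half-width $20s^6\tau_l$ around these hyperplanes it is the
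identity. The numbers $\tau_l$ are given by
$$\tau_1=1,\qquad\tau_{l+1}=(1+12s^4)\,\tau_l .$$
By Lemma~\ref{planar}(ii), the composition
$\phi_1\circ\dots\circ\phi_{l-1}$ moves points by at most $\tau_l-1$.

Up to the end of stage $s$, the half-widths and the total displacement
are bounded by $w_s=20s^6(13s^4)^{2ns}$, whatever the value of $s_0$.
Since $\log w_s=O(s\log s)$, we can fix $s_0$ so that
$w_s<2^{s^2}/10$ for $s\ge s_0$. The slabs used by any one map are then
disjoint, so the definition makes sense. By~\eqref{far}, those of stage
$s$ miss the ball $B(0,2^{s^2}/5)$. Consequently
$$\Phi=\lim_{l\to\infty}\phi_1\circ\dots\circ\phi_l$$
is a finite composition on each bounded set. Its derivative is bounded
by the convergent product $\prod_s(1+10s^{-2})^{2n}$. If
$2^{s^2}/5\le|p|<2^{(s+1)^2}/5$, then $|\Phi(p)-p|\le w_s$, which is
$o(|p|)$.

Now let $\Phi(p)$ be within $1$ of a hyperplane $\Pi=\{x_i=z\}$ with
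$z\in H_{s^2}$. For each $l$, the point
$\phi_l\circ\phi_{l+1}\circ\cdots(p)$ is within $\tau_l$ of $\Pi$.
Moreover $\Pi$ is used at all stages up to $s$. Consider the run for
$x_i$ at one of these stages. By Lemma~\ref{planar}(iii), each of its
maps contributes to $D\Phi(p)$ a factor which has norm at most $4/5$ on
the corresponding $(w,x_i)$-plane, preserves that plane, and is the
identity on its orthogonal complement.

Such a factor lowers the squared length of a vector by at least $9/25$
times the sum of the squares of its components along $w$ and $x_i$.
Within the run, each component other than $x_i$ is unchanged until its
own factor is applied, and the component $x_i$ is accounted for by the
first factor applied. So the whole run lowers the squared length by at
least $9/25$ of its initial value; that is, it has norm at most $4/5$.
There are $s-s_0+1$ such runs if $s\ge s_0$, and the remaining factors
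have bounded product. For $s<s_0$ the estimate is just the Lipschitz
bound.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By Lemma~\ref{homology}, $\tilde M$ is a $\Zz^d$-covering with nonzero
real cohomology in degree $n-3>n-d$. By Theorem~\ref{vanishing}, no
Lipschitz map $\Rr^n\to M$ has uniformly positive degree.

It remains to see that $M$ is elliptic. Let $f=F\circ\Phi$. Given
$p\in\Rr^n$, let $s\ge0$ be the largest integer with
$\dist(\Phi(p),\Sigma_{s^2})\le1$; it exists by~\eqref{far} and because
$H_0=\Zz$. By Propositions~\ref{log map} and~\ref{contraction}, the
Lipschitz constant of $f$ near $p$ is at most $C(s+1)^2(4/5)^s$. This
is bounded independently of $s$, so $f$ is Lipschitz.

The identity $f^*\omega=\Phi^*(F^*\omega)$ holds almost everywhere: it
is the chain rule where $D\Phi$ is invertible, and both sides vanish
elsewhere. Let $\epsilon(R)=o(R)$ be the supremum of $|\Phi(p)-p|$ over
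$B(0,R)$. The restriction of $\Phi$ to $B(0,R)$ has degree $1$ over
$B(0,R-\epsilon(R))$. The points of $B(0,R)$ which are not sent into
this smaller ball lie in a shell of thickness $2\epsilon(R)$. Hence
$$\int_{B(0,R)}f^*\omega=\int_{B(0,R-\epsilon(R))}F^*\omega+o(R^n)
=\frac N{2^k}\,|B(0,R)|+o(R^n).$$
The volume form of $M$ differs from a positive multiple of $\omega$ by
an exact form, whose pullback has integral $O(R^{n-1})$ over $B(0,R)$.
Thus $R^{-n}\int_{B(0,R)}f^*\vol$ has a positive limit.\qed

\section{Final remarks}\label{sec final}
The obstruction does not depend on the smooth structure or on the
theory of branched coverings. If $f$ has uniformly positive degree,
averaging shows that its degree on every ball of large radius $R$ is at
least a constant times $R^n$. By Stokes' formula, this persists after
composition with a smooth map of positive degree between closed
manifolds. Hence no closed manifold which maps with nonzero degree to
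one of our examples is BLD-elliptic. In particular the examples are not
dominated by $T^n$.

Manin and Prywes~\cite{mp} showed that $(T^d\times S^k)\mathbin{\#}\Sigma$
is elliptic when $k\ge2$ and $\Sigma$ is a simply-connected rational
homology sphere. The extra homology of the universal cover is torsion
in their examples. Lemma~\ref{homology} shows that the universal cover
of a closed elliptic manifold can also have infinite Betti numbers.

Little can be conceded in the Lipschitz hypothesis of
Theorem~\ref{vanishing}. The map $F$ of Proposition~\ref{log map}
satisfies $\|DF(p)\|\le C\log(2+|p|)$, and its degree, measured with
$\omega$, is uniformly positive on large balls.

We do not know whether our examples are quasiregularly elliptic, and
the answer would decide one of the alternatives in
Corollary~\ref{dichotomy}. For a quasiregular map the natural measure
on the domain is $\|Df\|^n\,dx$, whereas Proposition~\ref{width}
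compares volume with Euclidean radius. The proof of
Theorem~\ref{vanishing} therefore does not cover these maps. Nor does
the method separate ellipticity from BLD-ellipticity when the
fundamental group is finite, since it relies on the growth of that
group.

\begin{thebibliography}{99}

\bibitem{bgm} A.~Berdnikov, L.~Guth and F.~Manin, Degrees of maps and
multiscale geometry, \emph{Forum Math. Pi} 12 (2024).

\bibitem{bethuel} F.~Bethuel, A counterexample to the weak density of
smooth maps between manifolds in Sobolev spaces, \emph{Invent. Math.}
219 (2020).

\bibitem{bh} M.~Bonk and J.~Heinonen, Quasiregular mappings and
cohomology, \emph{Acta Math.} 186 (2001).

\bibitem{dt} G.~David and T.~Toro, Reifenberg flat metric spaces,
snowballs, and embeddings, \emph{Math. Ann.} 315 (1999).

\bibitem{federer} H.~Federer, \emph{Geometric measure theory},
Springer, 1969.

\bibitem{fht} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Rational
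homotopy theory}, Springer, 2001.

\bibitem{gromov} M.~Gromov, \emph{Metric structures for Riemannian and
non-Riemannian spaces}, Birkh\"auser, 1999.

\bibitem{guth} L.~Guth, Volumes of balls in Riemannian manifolds and
Uryson width, \emph{J. Topol. Anal.} 9 (2017).

\bibitem{hp} S.~Heikkil\"a and P.~Pankka, De Rham algebras of closed
quasiregularly elliptic manifolds are Euclidean, \emph{Ann. of Math.}
201 (2025).

\bibitem{ldp} E.~Le~Donne and P.~Pankka, Closed BLD-elliptic manifolds
have virtually Abelian fundamental groups, \emph{New York J. Math.} 20
(2014), 209--216.

\bibitem{lp} R.~Luisto and P.~Pankka, Rigidity of extremal
quasiregularly elliptic manifolds, \emph{Groups Geom. Dyn.} 10 (2016),
723--732.

\bibitem{maillot} S.~Maillot, Large-scale conformal rigidity in
dimension three, arXiv preprint, 2002.

\bibitem{manin} F.~Manin, Volume distortion in homotopy groups,
\emph{Geom. Funct. Anal.} 26 (2016).

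\bibitem{mp} F.~Manin and E.~Prywes, On elliptic and quasiregularly
elliptic manifolds, arXiv:2410.19121.

\bibitem{mv} O.~Martio and J.~V\"ais\"al\"a, Elliptic equations and
maps of bounded length distortion, \emph{Math. Ann.} 282 (1988),
423--443.

\bibitem{mr} P.~Mattila and S.~Rickman, Averages of the counting
function of a quasiregular mapping, \emph{Acta Math.} 143 (1979).

\bibitem{prywes} E.~Prywes, A bound on the cohomology of quasiregularly
elliptic manifolds, \emph{Ann. of Math.} 189 (2019), 863--883.

\bibitem{whitehead} G.~W.~Whitehead, On products in homotopy groups,
\emph{Ann. of Math.} 47 (1946).

\bibitem{young} R.~Young, Quantitative nonorientability of embedded
cycles, \emph{Duke Math. J.} 167 (2018).

\end{thebibliography}

\end{document}
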